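\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Er}{E_{\mathrm{r}}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Fr}{\mathrm{F}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{On Convex Decoding of Arbitrary Binary Codes:\\ The Random-Coding Bound Requires Exponential Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
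\maketitle

\begin{abstract}
Linear programming (LP) and semidefinite programming (SDP) decoders minimize the distance to the received word over a convex relaxation of the code. Every codeword that they output comes with a maximum-likelihood (ML) certificate. With suitable Tanner codes, LP decoders of polynomial size achieve the capacity of the binary symmetric channel.

We prove that such decoders cannot achieve the random-coding error exponent, whichever code is used, unless their size is exponential. For every rate $R$ there is a constant $\gamma>0$ with the following property. Every binary code of rate $R$ and large length $N$, decoded by any LP or SDP of size at most $e^{\gamma N}$, misses the random-coding exponent by at least $\gamma$ at some crossover probability. In contrast, a single random code under ML decoding meets this exponent at all crossover probabilities. The code need not be linear or sparse, and the relaxation may use arbitrary auxiliary variables. In particular, the bound holds for local-optimality certificates in every Tanner graph representation of subexponential size.

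The result follows from an incompatibility between two requirements. A code that meets the random-coding bound must have a nearly binomial distance distribution. For every code with such a distribution, the noise threshold of every convex decoder of size at most $e^{\gamma N}$ is bounded away from the Shannon limit.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The coding theorem makes two promises. Every rate below capacity is achievable, and at such a rate the word error probability decays at least as fast as the random-coding exponent prescribes~\cite{Gal68}. On the binary symmetric channel (BSC), one typical code meets this exponent at all crossover probabilities simultaneously, provided that it is decoded by a maximum-likelihood (ML) decoder~\cite{SF99,BF02}. Efficient decoders have kept the first promise since the invention of concatenated codes. The exponents proved for concatenated and expander codes~\cite{For66,BZ02} fall short of the second promise, except at rates far below capacity. Whether this loss is necessary is a classical question.

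We answer the question for decoders that are based on convex optimization. Linear programming (LP) decoding~\cite{FWK05} replaces the convex hull of the code by a larger polytope with a short description. If the optimum over this polytope is a codeword, then it is an ML codeword. The polytope can be tightened by redundant parity checks, by larger local codes, by hidden variables, or by semidefinite constraints. The designer is also free to choose the code. We show that no combination of these choices recovers the random-coding bound before the program has exponential size.

\paragraph{Previous results.}
Feldman and Stein~\cite{FS05} proved that LP decoding of certain expander-based Tanner codes achieves capacity. Koetter and Vontobel~\cite{KV06} and Arora, Daskalakis, and Steurer~\cite{ADS09} analyzed LP decoding of regular low-density parity-check (LDPC) codes by means of weighted trees. Halabi and Even~\cite{HE14} extended the resulting notion of \emph{local optimality} to arbitrary Tanner codes, proved that it implies LP optimality, and asked how much can be gained by denser deviations and stronger local codes. Their work is the starting point of this paper.

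Known limits on LP decoding concern particular relaxations. Vontobel and Koetter~\cite{VK06} bounded the threshold of the fundamental polytope in terms of the check degree. Bazzi and Audah~\cite{BA14} gave conditions under which redundant checks do not raise this threshold. Ghazi and Lee~\cite{GL15} proved that linearly many rounds of the Sherali--Adams and Lasserre hierarchies correct few errors on random regular LDPC codes. These results leave open what a different relaxation, or a different code, can achieve.

Lower bounds against \emph{all} relaxations of a given size rest on matrix factorizations~\cite{Yan91,FMPTW15,GPT13}. Lee, Raghavendra, and Steurer~\cite{LRS15} proved the first superpolynomial bounds for general semidefinite programming (SDP) relaxations of explicit problems, by approximating the factors with low-degree sums of squares. Recently, an exponential bound was obtained for the perfect matching polytope~\cite{Ope26}, and Kothari and Lin~\cite{KL26} obtained a nearly exponential bound for approximating Max 3-XOR by factoring a noisy version of one of the factors. These bounds concern specific optimization problems with a rich, known structure. An arbitrary code offers no such structure.

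\paragraph{Contributions.}
Our main result (Theorem~\ref{thm:main}) is an unconditional exponential lower bound that holds simultaneously for all binary codes and all LP and SDP relaxations. Its proof has three parts.
\begin{enumerate}
\item[(i)] We prove that a code that meets the random-coding bound has a nearly binomial distance distribution (Lemma~\ref{lem:spectrum}). This is a converse to the usual derivation of the bound. It relies on the averaging argument of Johnson and Elias, and is in the spirit of~\cite{Lit99,BM05}.
\item[(ii)] We prove that no code with a nearly binomial distance distribution can be decoded up to the Shannon limit by a convex decoder of subexponential size (Theorem~\ref{thm:threshold}). No assumption is made on the parity checks of the code. Slightly above the Shannon limit, the competitors of the transmitted codeword form an exponentially large, nearly orthogonal list. We show that a small relaxation that contains such a list also contains fractional points that defeat the decoder \emph{below} the Shannon limit.
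\item[(iii)] We prove the analytic estimate that is needed in~(ii): a positive semidefinite function, observed through a suitable noisy channel, is exponentially close to a sum of squares of small linear degree (Lemma~\ref{lem:sos}). The use of such approximations is due to~\cite{LRS15} (see also~\cite{KL26}). We need a version in which the quality of the channel does not deteriorate with the degree, and we prove it from scratch.
\end{enumerate}
Two other ideas are borrowed. The quantity $\Gamma$ in Section~\ref{sec:pseudo} is a variant of the norm of the low-degree likelihood ratio (see~\cite{KWB19}). Revealing a bit through many weak observations, as in Section~\ref{sec:sos}, is a discrete form of stochastic localization~\cite{Eld13}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and the notation. Section~\ref{sec:results} states the two theorems and their consequence for Tanner codes. Sections~\ref{sec:spectrum} and~\ref{sec:lists} deal with distance distributions and with lists of competing codewords. Section~\ref{sec:sos} proves the approximation by sums of squares, and Section~\ref{sec:pseudo} uses it to find pseudocodewords. The proofs of the theorems are completed in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} discusses their scope and what remains open.

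%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Codes and the Random-Coding Bound}
Logarithms are natural, $h$ is the binary entropy function, and $\KL(t\|p)$ is the binary divergence. We often use the estimate $e^{Nh(k/N)}/(N+1)\leqslant\binom Nk\leqslant e^{Nh(k/N)}$. Throughout the paper we fix a rate $R\in(0,\ln2)$ and define the \emph{Shannon limit} $q\in(0,\frac12)$ by
\[
h(q)=\ln 2-R .
\]
``Large $N$'' means that $N$ exceeds a bound that depends only on $R$ and on the constants chosen so far.

A code is any set $\calC\subseteq\{0,1\}^N$. We say that its rate is \emph{within $\gamma$ of $R$} if $\lvert\frac1N\ln|\calC|-R\rvert\leqslant\gamma$. Let $X,X'$ be uniform codewords, let $U$ be a uniform word, and let $Z_k$ be a uniform word of weight $k$, all independent. Let $d$ denote Hamming distance. The \emph{normalized distance distribution} of $\calC$ is
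\[
\beta_j\triangleq\frac{\Pr\{d(X,X')=j\}}{\binom Nj2^{-N}},\qquad j\geqslant1 .
\]

\begin{definition}[$\gamma$-binomial code]
A code is \emph{$\gamma$-binomial} if its rate is within $\gamma$ of $R$ and $\beta_j\leqslant e^{\gamma N}$ for every even $j$ with $2\leqslant j\leqslant N/2$.
\end{definition}

For every $\gamma>0$, a long random linear code of rate $R$ is $\gamma$-binomial with high probability, by Markov's inequality.

For $t\in(0,\frac12)$ let $p(t)\triangleq t^2/\big(t^2+(1-t)^2\big)$. The \emph{random-coding exponent}~\cite{Gal68,BF02} of rate $R$ on the BSC with crossover probability $p$ is
\begin{equation}\label{eq:Er}
\Er(p)=\begin{cases}
\KL(t\|p)+h(q)-h(t)&\text{if $p=p(t)$ and $0<t\leqslant q$,}\\
\KL(q\|p)&\text{if $p(q)\leqslant p\leqslant q$.}
\end{cases}
\end{equation}
The first expression equals $\ln2-\ln\big(1+2\sqrt{p(1-p)}\big)-R$. There is a sequence of codes of rate $R$ whose ML error probability is at most $e^{-N(\Er(p)-o(1))}$ for all $p<q$ simultaneously~\cite{SF99,BF02}.

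\subsection{Convex Decoding over the BSC}
For $y\in\{0,1\}^N$, extend $d(y,\cdot)$ to the affine function $d(y,w)\triangleq\sum_i\big(y_i+(1-2y_i)w_i\big)$ on $\R^N$.

\begin{definition}[relaxation]
A \emph{relaxation of $\calC$ of size $r$} is a set $\calP\supseteq\calC$ of the form
\[
\calP=\big\{\pi(u)\ \big\vert\ u\in\R^m,\ L(u)\succeq0\big\},
\]
where $m$ is arbitrary, $\pi:\R^m\to\R^N$ is affine, and $L$ is an affine map to the symmetric $r\times r$ matrices. The \emph{value} of a word $y$ is $v_\calP(y)\triangleq\inf_{w\in\calP}d(y,w)$.
\end{definition}

An LP with $r$ inequalities, and any number of variables and equations, is the special case in which $L$ is diagonal. The relaxation may depend on the code in any way, and need not be efficiently constructible.

\begin{definition}[convex decoder]
A \emph{convex decoder of size $r$} is a map $g:\{0,1\}^N\to\calC\cup\{\mathrm{failure}\}$ for which there is a relaxation $\calP$ of size at most $r$ such that $g(y)=x\in\calC$ implies $d(y,x)=v_\calP(y)$.
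\end{definition}

Ties may be broken arbitrarily. ML decoding is a convex decoder of size $|\calC|$. Note that the objective function of LP decoding over the BSC is the same, up to scaling, for all $p<\frac12$, so a decoder does not depend on $p$. Let $\Pe(p)$ denote its word error probability, averaged over the codewords, and let
\[
\varphi_k\triangleq\Pr\{g(X\oplus Z_k)\neq X\}
\]
denote its error probability given that $k$ bits are flipped.

The following standard lemma is the only property of the size that we use. The factorization is due to~\cite{Yan91,FMPTW15,GPT13}, and the normalization to~\cite{BDP15}.

\begin{lemma}[factorization]\label{lem:factor}
Let $\calP$ be a relaxation of $\calC$ of size $r$. For every word $y$, let $a_y$ be an affine function that is nonnegative on $\calP$ and at most $1$ on $\calC$. Then there are positive semidefinite (PSD) matrices $A(y)$ and $B(x)$ of order $r+1$ such that, for all $y$ and all $x\in\calC$,
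\[
a_y(x)=\Tr\big(A(y)B(x)\big),\qquad\Tr A(y)\leqslant1,\qquad\Tr B(x)\leqslant r+1 .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:factor}.
\end{proof}

\subsection{Functions on the Cube}
For a matrix-valued function $G$ of a random word $z$, let $\|G\|_b\triangleq(\E\|G(z)\|_\Fr^b)^{1/b}$, where $\|\cdot\|_\Fr$ is the Frobenius norm. A \emph{sum of squares of degree $D$} is a function $H(z)H(z)^\tp$, where $H$ is a rectangular matrix whose entries are polynomials of degree at most $D$. Averages of such functions are again of this form.

If the bits $z_i\sim\Ber(\pi_i)$ are independent, let $\chi_i\triangleq(z_i-\pi_i)/\sqrt{\pi_i(1-\pi_i)}$ and $\chi_S\triangleq\prod_{i\in S}\chi_i$. The functions $\chi_S$ form an orthonormal basis.

Let $v:\{0,1\}^N\to\R$ change by at most $1$ when one bit is flipped. McDiarmid's inequality states that
\begin{equation}\label{eq:mcd}
\Pr\big\{\pm\big(v(U)-\E v(U)\big)\geqslant\epsilon N\big\}\leqslant e^{-2\epsilon^2N}\quad\text{for either sign.}
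\end{equation}
If the bits of $F$ are independent and each equals $1$ with probability at most $s$, then
\begin{equation}\label{eq:sparse}
\Pr\{v(F)\leqslant\E v(F)-\epsilon N\}\leqslant e^{-\epsilon^2N/(4s)}\qquad\text{for }0\leqslant\epsilon\leqslant2s .
\end{equation}
Indeed, the martingale differences of $v(F)$ are bounded by $1$ and have conditional variance at most $s$. Hence $\E e^{-\theta(v-\E v)}\leqslant e^{\theta^2sN}$ for $0\leqslant\theta\leqslant1$, and we take $\theta=\epsilon/(2s)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on the Error Probability of Convex Decoding}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[convex decoders miss the random-coding bound]\label{thm:main}
For every $R\in(0,\ln2)$ there are $\gamma>0$ and $p_0>0$ such that the following holds for large $N$. For every code of length $N$ whose rate is within $\gamma$ of $R$, and every convex decoder of size at most $e^{\gamma N}$, there is a crossover probability $p\in[p_0,p(q)]$ such that
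\[
\Pe(p)\geqslant e^{-N(\Er(p)-\gamma)} .
\]
\end{theorem}

Since ML decoding has size $|\calC|$, the least size at which the random-coding bound can be met is $e^{\Theta(N)}$. For a sequence of codes and decoders, the crossover probabilities in the theorem have a limit point $p$. On a compact subinterval of $(0,\frac12)$, the function $\frac1N\ln\Pe(\cdot)$ is Lipschitz uniformly in $N$. Hence $\liminf_N-\frac1N\ln\Pe(p)\leqslant\Er(p)-\gamma$ on this one fixed channel.

\begin{theorem}[binomial codes cannot be decoded up to the Shannon limit]\label{thm:threshold}
For every $R\in(0,\ln2)$ there is $\gamma>0$ such that the following holds for large $N$. For every $\gamma$-binomial code of length $N$ and every convex decoder of size at most $e^{\gamma N}$,
\[
\varphi_k\geqslant1-e^{-\gamma N}\qquad\text{for all }k\geqslant(q-\gamma)N .
\]
\end{theorem}

Thus the capacity-achieving LP decoders of~\cite{FS05} owe their success to an exponential excess of close pairs of codewords, and so does every other convex decoder of subexponential size that approaches capacity.

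\begin{proof}[Proof outline]
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:threshold} and Lemma~\ref{lem:spectrum}. To prove Theorem~\ref{thm:threshold}, we find many words $y$ that are surrounded, at distance $(q+\delta)N$, by a nearly orthogonal list of codewords (Lemma~\ref{lem:lists}). Proposition~\ref{prop:pseudo} shows that a slightly perturbed copy of such a $y$ has expected value at most $(q-\delta)N$. By concentration, nearly all words have value well below $qN$, and so do nearly all channel outputs. The details appear in Section~\ref{sec:proofs}.
\end{proof}

Consider a Tanner code with local codes $\calC_1,\ldots,\calC_M$. Its generalized fundamental polytope is a relaxation of size $2N+\sum_j|\calC_j|$, with one nonnegative variable for each local codeword. Halabi and Even~\cite[Section~4]{HE14} proved that a codeword that is $(h,w,d)$-locally optimal in their sense is the unique optimum over this polytope. We obtain the following.

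\begin{corollary}[Tanner codes and local optimality]
The conclusions of Theorems~\ref{thm:main} and~\ref{thm:threshold} hold for LP decoding on every Tanner graph with $2N+\sum_j|\calC_j|\leqslant e^{\gamma N}$. They also hold for every decoder that outputs only locally optimal codewords on such a graph, for all heights, level weights, and deviation degrees.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Random-Coding Bound Implies a Binomial Distance Distribution}\label{sec:spectrum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we count codewords on Hamming spheres. For $1\leqslant k\leqslant N/2$ let
\[
\ell_k(y)\triangleq\big\lvert\{x\in\calC\mid d(x,y)=k\}\big\rvert,\qquad
\mu_k\triangleq\E\,\ell_k(U)=|\calC|\binom Nk2^{-N}.
\]
The density of $X\oplus Z_k$ with respect to $U$ is $\ell_k/\mu_k$. Two independent uniform words of weight $k$ are at an even distance $j\leqslant2k$, with probability
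\[
Q_k(j)\triangleq\binom k{j/2}\binom{N-k}{j/2}\Big/\binom Nk .
\]
Their mean distance is $j_k\triangleq2k(N-k)/N$. For even $j\leqslant2k$,
\begin{equation}\label{eq:Q}
(N+1)^{-2}e^{-N(j-j_k)^2/j_k^2}\leqslant Q_k(j)\leqslant(N+1)e^{-2(j-j_k)^2/N}.
\end{equation}
To see this, let $I$ be the mutual information of two $\Ber(k/N)$ bits that differ with probability $j/N$. Then $Q_k(j)$ lies between $(N+1)^{-2}e^{-NI}$ and $(N+1)e^{-NI}$. The covariance of the two bits is $(j_k-j)/(2N)$, and their variances are $j_k/(2N)$. So Pinsker's inequality gives $I\geqslant2(j-j_k)^2/N^2$, and the $\chi^2$ bound gives $I\leqslant(j-j_k)^2/j_k^2$.

By double counting, the expected number of ordered pairs of codewords that are at distance $j\geqslant1$ from each other and at distance $k$ from $U$ equals
\begin{equation}\label{eq:pairs}
\mu_k^2\,\beta_j\,Q_k(j),
\end{equation}
where $Q_k(j)=0$ for odd $j$ and for $j>2k$. Define
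\[
S_k\triangleq\sum_{j\geqslant1}\beta_jQ_k(j),\qquad S_k^-\triangleq\sum_{1\leqslant j<j_k+1}\beta_jQ_k(j).
\]

\begin{lemma}[pairs on a sphere]\label{lem:sphere}
For every code, every decoder, and $1\leqslant k\leqslant N/2$:
\begin{enumerate}
\item[(a)] $\E\,\ell_k(U)^2/\mu_k^2\leqslant N(1/\mu_k+S_k^-)$;
\item[(b)] $S_k\leqslant2N\varphi_k/\mu_k+NS_k^-$;
\item[(c)] $S_k\leqslant\binom Nk\varphi_k/\mu_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $y$ and let $\ell=\ell_k(y)$. Let $\pi_i$ be the fraction of these $\ell$ codewords that differ from $y$ in position $i$. Their average distance, over all $\ell^2$ ordered pairs, is $\sum_i2\pi_i(1-\pi_i)\leqslant j_k$. By Markov's inequality, at least a fraction $1/(j_k+1)\geqslant1/N$ of the pairs are at distance less than $j_k+1$. Hence $\ell^2\leqslant N(\ell+n^-)$, where $n^-$ counts such pairs of distinct codewords. By~\eqref{eq:pairs}, $\E n^-=\mu_k^2S_k^-$, and (a) follows.

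At most one of the $\ell$ codewords equals $g(y)$, so $\E(\ell-1)_+\leqslant\varphi_k\mu_k$. Also $\E\,\ell(\ell-1)=\mu_k^2S_k$. If $\ell\geqslant2$, then $\ell\leqslant2(\ell-1)$. So in all cases $\ell(\ell-1)\leqslant2N(\ell-1)_++Nn^-$, which gives (b). Part (c) follows from $\ell\leqslant\binom Nk$.
\end{proof}

The union bound shows that a binomial distance distribution gives $\varphi_k\lesssim\mu_k$ under ML decoding. The next lemma is the converse. It holds for every decoder, convex or not.

\begin{lemma}[error profile controls the distance distribution]\label{lem:spectrum}
Let $0<\eta\leqslant1$ and let $N$ be large. If some decoder satisfies $\varphi_k\leqslant e^{\eta N/8}\mu_k$ for all $1\leqslant k\leqslant N/2$, then $\beta_j\leqslant e^{\eta N}$ for every even $j$ with $2\leqslant j\leqslant N/2$.
\end{lemma}
\begin{proof}
Let $j^*$ maximize $\beta_je^{-\eta j}$ over these $j$. It suffices to prove that $\beta_{j^*}\leqslant e^{\eta N/2}$. Choose $\alpha\in(0,\frac12)$ with $2h(\alpha)\leqslant\eta/4$, and let $\epsilon\triangleq\eta\alpha^2/32$.

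Suppose that $j^*\leqslant\alpha N$, and let $k=j^*/2$. Then $Q_k(j^*)\geqslant1/\binom Nk$, so Lemma~\ref{lem:sphere}(c) gives $\beta_{j^*}\leqslant\binom Nk^2e^{\eta N/8}\leqslant e^{3\eta N/8}$.

Suppose that $j^*>\alpha N$. Since $j_k$ grows in steps of at most $2$, there is $k\leqslant N/2$ with
\[
j^*-2\epsilon N\leqslant j_k\leqslant j^*-\epsilon N .
\]
Then $j_k\geqslant\alpha N/2$, and $2k=j_k+2k^2/N\geqslant j_k+j_k^2/(2N)\geqslant j^*$. By~\eqref{eq:Q},
\[
S_k\geqslant\beta_{j^*}Q_k(j^*)\geqslant\beta_{j^*}(N+1)^{-2}e^{-16\epsilon^2N/\alpha^2}=\beta_{j^*}(N+1)^{-2}e^{-\eta\epsilon N/2}.
\]
By the choice of $j^*$, we have $S_k^-\leqslant\beta_{j^*}e^{-\eta(\epsilon N-1)}$. Thus $NS_k^-\leqslant S_k/2$ for large $N$, and Lemma~\ref{lem:sphere}(b) gives $S_k\leqslant4Ne^{\eta N/8}$. We conclude that $\beta_{j^*}\leqslant4N(N+1)^2e^{(1/8+\epsilon/2)\eta N}\leqslant e^{\eta N/2}$.
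\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nearly Orthogonal Lists of Codewords}\label{sec:lists}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $a\triangleq h'(q)/8>0$.

\begin{definition}[$(\delta,\xi)$-list]
A set $\calL\subseteq\calC$ is a \emph{$(\delta,\xi)$-list around $y$} if:
\begin{enumerate}
\item[(i)] $|\calL|\geqslant e^{a\delta N}$;
\item[(ii)] all members of $\calL$ are at the same distance $k\in[qN,(q+\delta)N]$ from $y$; and
\item[(iii)] for distinct $x,x'\in\calL$, the words $z=x\oplus y$ and $z'=x'\oplus y$ satisfy
\[
\Big\lvert\sum_i(z_i-q)(z_i'-q)\Big\rvert\leqslant\xi N .
\]
\end{enumerate}
\end{definition}

It is essential that the exponent in (i) is proportional to $\delta$, with a constant that does not depend on $\xi$.

\begin{lemma}[existence of lists]\label{lem:lists}
For every $\xi\in(0,1)$ there is $\delta_0>0$ such that the following holds for $0<\delta\leqslant\delta_0$, $0<\gamma\leqslant a\delta$, and large $N$. If $\calC$ is $\gamma$-binomial, then:
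\begin{enumerate}
\item[(a)] for every set $\calB$ of words and every $k\in[qN,(q+\delta)N]$,
\[
\Pr\{X\oplus Z_k\in\calB\}\leqslant e^{\gamma N}\sqrt{\Pr\{U\in\calB\}};
\]
\item[(b)] with probability at least $\frac14e^{-2\gamma N}$, there is a $(\delta,\xi)$-list around $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta\triangleq\xi^2/4$. Choose $\delta_0$ so that every $\delta\leqslant\delta_0$ satisfies
\[
q+\delta<\tfrac12,\qquad h(q+\delta)-h(q)\geqslant5a\delta,\qquad10a\delta\leqslant\eta^2,\qquad\delta^2\leqslant\xi/2 .
\]

(a) For these $k$ we have $1/\mu_k\leqslant(N+1)e^{\gamma N}$. Also $j_k+1\leqslant N/2$, so $S_k^-\leqslant e^{\gamma N}$. By Lemma~\ref{lem:sphere}(a), the density $\ell_k/\mu_k$ has second moment at most $e^{2\gamma N}$. Now apply the Cauchy--Schwarz inequality.

(b) Let $k=\lfloor(q+\delta)N\rfloor$, so that $e^{3a\delta N}\leqslant\mu_k\leqslant e^{9a\delta N}$. Call a codeword $x$ \emph{isolated at $y$} if $d(x,y)=k$ and every other codeword $x'$ with $d(x',y)=k$ satisfies $d(x,x')>j_k-\eta N$. Let $Y=X\oplus Z_k$. By~\eqref{eq:pairs} and~\eqref{eq:Q}, the probability that $X$ is not isolated at $Y$ is at most
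\[
\mu_k\sum_{1\leqslant j\leqslant j_k-\eta N}\beta_jQ_k(j)\leqslant N(N+1)e^{(10a\delta-2\eta^2)N}=o(1).
\]
Each pair $(x,y)$ at distance $k$ has probability $2^{-N}/\mu_k$. So the probability that $X$ is one of at most $e^{2a\delta N}$ codewords isolated at $Y$ is at most $e^{2a\delta N}/\mu_k=o(1)$. Hence, with probability at least $\frac12$, more than $e^{2a\delta N}$ codewords are isolated at $Y$. By~(a), the same holds at $U$ with probability at least $\frac14e^{-2\gamma N}$.

Fix such a word $y$. For each isolated $x$, let $w_x\in\R^N$ be the vector $x\oplus y$ with $k/N$ subtracted from every entry. Then $\|w_x\|^2=j_k/2\leqslant N/4$. For $x\neq x'$,
\[
\langle w_x,w_{x'}\rangle=\tfrac12\big(j_k-d(x,x')\big)<\eta N/2 .
\]
Suppose that $m$ isolated codewords $x'$ satisfy $\langle w_x,w_{x'}\rangle<-\sqrt\eta N$. The Cauchy--Schwarz inequality, applied to $w_x$ and the sum of their vectors, gives $m^2\eta N^2\leqslant\frac N4\big(\frac{mN}4+\frac{m^2\eta N}2\big)$. Hence $m\leqslant1/\eta$. We can therefore select greedily at least $e^{2a\delta N}/(1+1/\eta)\geqslant e^{a\delta N}$ codewords that satisfy $|\langle w_x,w_{x'}\rangle|\leqslant\sqrt\eta N=\xi N/2$ in pairs. Finally, $\sum_i(z_i-q)(z_i'-q)=\langle w_x,w_{x'}\rangle+(k/N-q)^2N$, which gives~(iii).
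\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sums of Squares from Noisy Observations}\label{sec:sos}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section does not involve codes. One should think of the bit $z$ as indicating an error, and of the bit $f$ as a noisy recommendation to flip the received symbol.

\begin{lemma}[approximation by sums of squares]\label{lem:sos}
For every $\omega>0$ there are a constant $c>0$ and a joint distribution of two bits $(z,f)$ with
\begin{equation}\label{eq:channel}
\Pr\{z=1\}=q,\qquad\Pr\{f=1\}\geqslant q/4,\qquad\Pr\{z=1\mid f=1\}\geqslant3/4,
\end{equation}
such that the following holds for large $n$ and all $r$. Let $(z_i,f_i)_{i=1}^n$ be independent copies of the pair. Let $A(f_1,\ldots,f_n)$ be a PSD matrix of order $r$ with trace at most $1$. Then there is a sum of squares $\Sigma(z_1,\ldots,z_n)$ of degree $\omega n$ such that
\[
\big\|\E[A\mid z_1,\ldots,z_n]-\Sigma\big\|_2\leqslant r\,e^{-cn}.
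\]
\end{lemma}

The bounds in~\eqref{eq:channel} do not depend on $\omega$. We first treat a weak observation whose squared strength is of order $1/\ln(1/\omega)$. We then compose many such observations, with decreasing values of $\omega$, and use the fact that the sum of their squared strengths diverges.

\subsection{A Weak Observation of One Bit}

\begin{lemma}[one-bit inequality]\label{lem:onebit}
Let $z\sim\Ber(\pi)$ and $\chi=(z-\pi)/\sqrt{\pi(1-\pi)}$. Let $\lambda\geqslant1$, $0<\tau<1$, and $\varepsilon\geqslant0$ satisfy $\varepsilon|\chi|\leqslant\frac12$ and $48\lambda^2\varepsilon^2\leqslant\tau$. For PSD matrices $A_+$ and $A_-$, let $\bar A=\frac12(A_++A_-)$ and $\Delta=\frac12(A_+-A_-)$. Define symmetric matrices $H_0,H_1$ by
\[
(\bar A+\varepsilon\chi\Delta)^{1/2}=H_0+\chi H_1\qquad\text{for both values of }z .
\]
Then
\[
\Tr\,(H_0^2+\lambda H_1^2)^{1+\tau}\leqslant\tfrac12\big(\Tr A_+^{1+\tau}+\Tr A_-^{1+\tau}\big).
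\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:onebit}.
\end{proof}

\subsection{A Weak Observation of a Word}

We consider independent bits $z_i\sim\Ber(\pi_i)$ with $\pi_i\in[q/4,7/8]$. Fix a constant $\kappa\geqslant1$, depending only on $q$, such that $1/\sqrt{\pi_i(1-\pi_i)}\leqslant\kappa$ and $\|G\|_4\leqslant\kappa^j\|G\|_2$ for every polynomial $G$ of degree at most $j$. The second requirement is the hypercontractive inequality~\cite[Chapter~10]{ODo14}. It extends to matrix-valued $G$ by Minkowski's inequality. Note that $|\chi_i|\leqslant\kappa$. Define
\[
\lambda\triangleq e^3\kappa^2,\qquad c_0\triangleq\min\big\{q^2/16,\ 1/(48\lambda^2\kappa^2)\big\}.
\]

\begin{lemma}[one round]\label{lem:round}
Let $m\geqslant\max\{2,2\ln\kappa\}$ and $\omega=e^{1-m}$. Let $u_1,\ldots,u_n$ be independent uniform signs. Given $u$, let the bits $z_i\sim\Ber(\pi_i+\rho_iu_i)$ be independent, where $0\leqslant\rho_i\leqslant\sqrt{c_0/m}$. Let $\Phi(z)$ be the column of blocks $\big(\prod_{i\in T}z_i\big)I_r$, indexed by the sets $T$ with $|T|\leqslant\omega n$. For every PSD matrix $A(u)$ of order $r$ with trace at most $1$, there is a PSD matrix $A'$ with $\Tr A'\leqslant e^{3m\omega n}$ such that
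\[
\big\|\E[A\mid z]-\Phi(z)^\tp A'\,\Phi(z)\big\|_2\leqslant8r\,e^{-\omega n}.
\]
\end{lemma}
\begin{proof}
Let $\tau=1/m$ and $\varepsilon_i=\rho_i/\sqrt{\pi_i(1-\pi_i)}$. By the choice of $c_0$, each $\varepsilon_i$ satisfies the hypotheses of Lemma~\ref{lem:onebit}. By Bayes' rule,
\[
\E[A\mid z]=\E_u\Big[A(u)\prod_i(1+\varepsilon_iu_i\chi_i)\Big].
\]
For a block matrix $G=(G_{S,S'})$ indexed by subsets of $\{1,\ldots,n\}$, call $\sum_{S,S'}\chi_S\chi_{S'}G_{S,S'}$ its \emph{symbol}. Let $W$ be the diagonal matrix that equals $\lambda^{|S|/2}I_r$ in block $S$. We claim that, for every PSD-valued $A$, the function $\E[A\mid z]$ is the symbol of a PSD matrix $G$ with
\begin{equation}\label{eq:potential}
\Tr\,(WGW)^{1+\tau}\leqslant\E_u\Tr A(u)^{1+\tau}.
\end{equation}
The proof is by induction on $n$; for $n=0$ take $G=A$. Fix $u_n=\pm1$ and apply the induction hypothesis to the first $n-1$ coordinates, obtaining $G_+$ and $G_-$. Then $\E[A\mid z]$ is the symbol, in these coordinates, of
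\[
\tfrac12(G_++G_-)+\tfrac12\varepsilon_n\chi_n(G_+-G_-).
\]
Apply Lemma~\ref{lem:onebit} to $A_\pm=WG_\pm W$. The last matrix then equals $(K_0+\chi_nK_1)(K_0+\chi_nK_1)^\tp$, where $K_b=W^{-1}H_b$. Let
\[
G\triangleq\begin{pmatrix}K_0\\K_1\end{pmatrix}\begin{pmatrix}K_0\\K_1\end{pmatrix}^{\!\tp},
\]
where the rows of $K_0$ correspond to the sets that avoid $n$, and the rows of $K_1$ to the sets that contain $n$. Then $G$ has the required symbol. Its weighted version has the same nonzero eigenvalues as $H_0^2+\lambda H_1^2$. So~\eqref{eq:potential} follows from Lemma~\ref{lem:onebit}.

Write $G_{S,S'}=M_SM_{S'}^\tp$ and $H=\sum_S\chi_SM_S$, so that $\E[A\mid z]=HH^\tp$ and $\|H(z)\|_\Fr\leqslant1$ for every $z$. Let $H^{(j)}$ be the part of $H$ with $|S|=j$. The right-hand side of~\eqref{eq:potential} is at most $1$. For $j>\omega n$ we have $\binom nj\leqslant(e/\omega)^j=e^{mj}$. H\"older's inequality, applied to the principal submatrix of $WGW$ with $|S|=j$, gives
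\[
\|H^{(j)}\|_2^2=\sum_{|S|=j}\Tr G_{S,S}\leqslant\lambda^{-j}\Big(r\binom nj\Big)^{\tau}\leqslant r\,(e/\lambda)^j .
\]
Hence $\|H^{(j)}\|_4\leqslant\sqrt r\,e^{-j}$. Let $\tilde H=\sum_{j\leqslant\omega n}H^{(j)}$. Then $\|H-\tilde H\|_4\leqslant2\sqrt r\,e^{-\omega n}$, and
\[
\|HH^\tp-\tilde H\tilde H^\tp\|_2\leqslant\|H-\tilde H\|_4\big(2\|H\|_4+\|H-\tilde H\|_4\big)\leqslant8r\,e^{-\omega n}.
\]

It remains to change the basis. There are at most $e^{m\omega n}$ sets of size at most $\omega n$. For such a set $S$, the monomial coefficients of $\chi_S$ are at most $\kappa^{\omega n}\leqslant e^{m\omega n/2}$ in absolute value. Since $\sum_S\|M_S\|_\Fr^2\leqslant1$, we get $\tilde H=\Phi^\tp M'$ with $\|M'\|_\Fr^2\leqslant e^{3m\omega n}$. Take $A'=M'M'^\tp$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sos}}

\paragraph{The pair $(z,f)$.}
Choose $m_1\geqslant\max\{40,2\ln\kappa\}$ with $2e^{1-m_1}\leqslant\omega$. Define
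\[
m_{j+1}\triangleq m_j+2\ln m_j,\qquad\omega_j\triangleq e^{1-m_j},\qquad\rho_j\triangleq\sqrt{c_0/m_j}.
\]
Since $m_j=O(j\ln j)$, the series $\sum_j\rho_j^2$ diverges. Fix $L$ with $\sum_{j\leqslant L}\rho_j^2\geqslant4/q$.

Let $u^{(1)},\ldots,u^{(L)}$ be independent uniform signs, and let $\pi^{(0)}=q$. For $1\leqslant j\leqslant L$ let
\[
\pi^{(j)}\triangleq\begin{cases}\pi^{(j-1)}+\rho_ju^{(j)}&\text{if }\pi^{(j-1)}\in[q/2,3/4],\\ \pi^{(j-1)}&\text{otherwise.}\end{cases}
\]
Since $\rho_j\leqslant q/4$, this martingale stays in $[q/4,7/8]$. Given the signs, draw $z\sim\Ber(\pi^{(L)})$, and let $f=1$ if and only if $\pi^{(L)}>3/4$. Then $z\sim\Ber(\pi^{(j)})$ given the first $j$ signs. In particular, $\Pr\{z=1\}=q$.

If $\pi^{(L)}\in[q/2,3/4]$, then the martingale never stopped. Its variance is at most $1$, so this event has probability at most $1/\sum_{j\leqslant L}\rho_j^2\leqslant q/4$. Hence $q=\E\pi^{(L)}\leqslant q/2+q/4+\Pr\{f=1\}$, and~\eqref{eq:channel} follows.

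\paragraph{The approximation.}
Take $n$ independent copies of this process. We prove the following statement by induction on $j$. For every $r$, and every PSD matrix $A$ of order $r$ and trace at most $1$ that depends only on the signs of the first $j$ rounds, $\E[A\mid z]$ is within distance $r\epsilon_j$ of a sum of squares of degree $(\omega_1+\cdots+\omega_j)n$. Here
\[
\epsilon_0=0,\qquad\epsilon_j=8e^{-\omega_jn}+e^{5m_j\omega_jn}\epsilon_{j-1}.
\]
For $j=0$ the matrix is constant. For $j\geqslant1$, condition on the signs $u^{(<j)}$ of the earlier rounds. Lemma~\ref{lem:round} applies to round $j$, with strength $0$ in the coordinates that have stopped. It yields a matrix $A'(u^{(<j)})$. Conditional expectation contracts the $2$-norm, so
\[
\big\|\E[A\mid z]-\Phi(z)^\tp\,\E[A'\mid z]\,\Phi(z)\big\|_2\leqslant8r\,e^{-\omega_jn}.
\]
Let $M=e^{m_j\omega_jn}$. The matrix $A'/M^3$ has order at most $rM$ and trace at most $1$. By the induction hypothesis, $\E[A'\mid z]$ is within distance $rM^4\epsilon_{j-1}$ of a sum of squares $\Sigma'$. The squared operator norm of $\Phi(z)$ is at most $M$. Thus $\Phi^\tp\Sigma'\Phi$ is the required sum of squares.

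We have $\omega_{j+1}=\omega_j/m_j^2$ and $m_{j+1}\leqslant2m_j$, so $m_{j+1}\omega_{j+1}\leqslant2\omega_j/m_1$. It follows that $\sum_{j\geqslant i}\omega_j\leqslant2\omega_i$ and $5\sum_{j>i}m_j\omega_j\leqslant20\omega_i/m_1\leqslant\omega_i/2$. Therefore the final degree is at most $2\omega_1n\leqslant\omega n$, and
\[
\epsilon_L=8\sum_{i\leqslant L}\exp\Big(-\omega_in+5n\sum_{i<j\leqslant L}m_j\omega_j\Big)\leqslant8L\,e^{-\omega_Ln/2}.
\]
Since $f$ is a function of the signs, the lemma follows with $c=\omega_L/3$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nearly Orthogonal Lists Imply Pseudocodewords}\label{sec:pseudo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose that a $(\delta,\xi)$-list surrounds $y$. We compare two ways of flipping a few bits of $y$. The first is random noise. The second favors the positions in which $y$ differs from a random member of the list, and brings $y$ much closer to that member. Near orthogonality makes the two hard to distinguish by polynomials of low degree, and Lemma~\ref{lem:sos} shows that a small relaxation cannot do better.

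\begin{proposition}[lists force a small value]\label{prop:pseudo}
There are constants $\xi,\delta_1,c_1>0$, depending only on $q$, such that for every $0<\delta\leqslant\delta_1$ there is $\sigma\in(0,1)$ with the following property for large $N$. Let $\calP\subseteq[0,1]^N$ be a relaxation of $\calC$ of size at most $e^{c_1\delta N}$, and let $F$ have independent $\Ber(\sigma)$ bits. If there is a $(\delta,\xi)$-list around $y$, then
\[
\E\,v_\calP(y\oplus F)\leqslant(q-\delta)N .
\]
\end{proposition}

\begin{proof}
\emph{Parameters.} Choose $\omega\in(0,\frac16]$ so that
\begin{equation}\label{eq:omega}
\frac{240\,\omega}{q}\ln\frac{e}{6\omega q}\leqslant a .
\end{equation}
Let $(z,f)$ and $c$ be given by Lemma~\ref{lem:sos}, and let $b_\zeta\triangleq\Pr\{f=1\mid z=\zeta\}$. Define
\[
c_1\triangleq\min\{c,\ q^2/12800\},\qquad\xi\triangleq qc_1/4,\qquad s\triangleq40\delta/q,\qquad\sigma\triangleq s\Pr\{f=1\}.
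\]
Choose $\delta_1$ so that $s\leqslant q^2c_1$ for $\delta\leqslant\delta_1$. Then $2\xi/q+s/(2q^2)\leqslant c_1$ and $2\delta\leqslant q$. Let $n\triangleq\lceil2sN\rceil$ and $D\triangleq\lfloor2\omega n\rfloor$, so that $1\leqslant D\leqslant6\omega sN$.

\medskip\noindent\emph{A linear functional.} Let $J$ contain each position independently with probability $s$. For $i\in J$ draw an independent copy $(\zeta_i,F_i)$ of $(z,f)$, and for $i\notin J$ let $F_i=0$. The bits of $F$ are independent $\Ber(\sigma)$, as in the statement. Put $Y=y\oplus F$. Let $\Pi$ be the orthogonal projection on the polynomials in $\zeta$ of degree at most $D$, and let $\chi_S$ refer to the product measure $\Ber(q)$.

Let $\calL$ be the list. For $x\in\calL$ write $z^x=x\oplus y$. For a real function $\Psi$ of a word and a codeword, let
\[
\Psi_{J,x}(\zeta)\triangleq\E[\Psi(Y,x)\mid J,\zeta],\qquad
\Lambda(\Psi)\triangleq\E_{x\in\calL}\,\E_J\,(\Pi\Psi_{J,x})(z^x_J),
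\]
where $x$ is uniform in $\calL$. That is, we truncate the conditional expectation to low degree, and then substitute the true error pattern of $x$ for $\zeta$.

\medskip\noindent\emph{Step 1: the functional is bounded.} Let $B(x)$ be a matrix-valued function on $\calL$. For every $J$, let $G_J$ be a matrix-valued polynomial of degree at most $D$ in $(\zeta_i)_{i\in J}$. We claim that
\begin{equation}\label{eq:bounded}
\Big\lvert\E_x\E_J\Tr\big(B(x)G_J(z_J^x)\big)\Big\rvert\leqslant\Gamma\cdot\max_x\|B(x)\|_\Fr\cdot\big(\E_J\|G_J\|_2^2\big)^{1/2},
\end{equation}
where $\Gamma^2\triangleq(N+2)e^{c_1sN}$. Let $B_S=\E_x[B(x)\chi_S(z^x)]$. Expand $G_J$ in the basis $\chi_S$ and apply the Cauchy--Schwarz inequality. It then suffices to bound
\[
\E_J\sum_{S\subseteq J,\,|S|\leqslant D}\|B_S\|_\Fr^2=\sum_{|S|\leqslant D}s^{|S|}\|B_S\|_\Fr^2\leqslant\max_x\|B(x)\|_\Fr^2\cdot\E_{x,x'}|K(x,x')|,
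\]
where
\[
K(x,x')\triangleq\sum_{|S|\leqslant D}s^{|S|}\prod_{i\in S}\psi_i,\qquad\psi_i\triangleq\frac{(z_i^x-q)(z_i^{x'}-q)}{q(1-q)}.
\]
Note that $|\psi_i|\leqslant1/q$. If $x\neq x'$, then $|\sum_i\psi_i|\leqslant2\xi N/q$. The number $K(x,x')$ is the sum of the first $D+1$ coefficients of the polynomial $\prod_i(1+\theta s\psi_i)$ in $\theta$. By Cauchy's estimate on $|\theta|=1$ and the inequality $|1+w|\leqslant\exp(\operatorname{Re}w+|w|^2/2)$,
\[
|K(x,x')|\leqslant(N+1)\exp\Big(\frac{2s\xi N}q+\frac{s^2N}{2q^2}\Big)\leqslant(N+1)e^{c_1sN}.
\]
If $x=x'$, then by~\eqref{eq:omega},
\[
K(x,x)\leqslant\sum_{j\leqslant D}\frac{(sN/q)^j}{j!}\leqslant\Big(\frac{esN}{qD}\Big)^D\leqslant\Big(\frac e{6\omega q}\Big)^{6\omega sN}\leqslant e^{a\delta N}\leqslant|\calL| .
\]
The event $x=x'$ has probability $1/|\calL|$. Hence $\E|K|\leqslant\Gamma^2$, and~\eqref{eq:bounded} follows.

\medskip\noindent\emph{Step 2: the slack.} Assume, towards a contradiction, that $\E v_\calP(Y)>(q-\delta)N$. Since $\calP\subseteq[0,1]^N$, flipping one bit changes $v_\calP$ by at most $1$. Let $\calB$ be the set of words with value less than $(q-2\delta)N$. By~\eqref{eq:sparse},
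\begin{equation}\label{eq:bad}
\Pr\{Y\in\calB\}\leqslant e^{-\delta^2N/(4s)}\leqslant e^{-2c_1sN}.
\end{equation}
Define
\[
\Psi^0(y',w)\triangleq\frac{d(y',w)}N-(q-2\delta),\qquad\Psi(y',w)\triangleq\mathbf 1[y'\notin\calB]\cdot\Psi^0(y',w).
\]
For every $y'$, the affine function $\Psi(y',\cdot)$ is nonnegative on $\calP$ and at most $1$ on $\calC$. By Lemma~\ref{lem:factor}, $\Psi(y',x)=\Tr(A(y')B(x))$ with PSD matrices of order $r\leqslant e^{c_1sN/8}$, where $\Tr A\leqslant1$ and $\Tr B\leqslant r$.

\medskip\noindent\emph{Step 3: $\Lambda(\Psi)$ is almost nonnegative.} Let $A_J(\zeta)=\E[A(Y)\mid J,\zeta]$. If $|J|\leqslant n$, then Lemma~\ref{lem:sos} gives a sum of squares $\Sigma_J$ of degree $\omega n$ with $\|A_J-\Sigma_J\|_2\leqslant re^{-cn}$. (Add $n-|J|$ dummy coordinates, apply the lemma, and average them out.) If $|J|>n$, which happens with probability at most $e^{-sN/3}$, let $\Sigma_J=0$. In both cases $\Pi\Sigma_J=\Sigma_J$, and $\Tr(B(x)\Sigma_J(\zeta))\geqslant0$ at \emph{every} point $\zeta$. Apply~\eqref{eq:bounded} to $G_J=\Pi(A_J-\Sigma_J)$. We obtain
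\begin{equation}\label{eq:lower}
\Lambda(\Psi)\geqslant-\Gamma\,r\big(re^{-cn}+e^{-sN/6}\big)\geqslant-2\Gamma e^{-3c_1sN/4}.
\end{equation}

\medskip\noindent\emph{Step 4: $\Lambda(\Psi)$ is negative.} Let $k$ be the common distance of the list from $y$. For fixed $x$ and $J$,
\[
\E[d(Y,x)\mid J,\zeta]=k+\sum_{i\in J}(1-2z_i^x)\,b_{\zeta_i}.
\]
This function is affine in $\zeta$, so $\Pi$ leaves it unchanged. Substitute $\zeta=z_J^x$ and average over $J$. Using $k\geqslant qN$ and~\eqref{eq:channel}, we get
\[
k+s\big((N-k)b_0-kb_1\big)\leqslant k+sN\,\E[f\cdot(1-2z)]\leqslant k-sNq/8=k-5\delta N .
\]
Since $k\leqslant(q+\delta)N$, it follows that $\Lambda(\Psi^0)\leqslant-2\delta$.

Next, $d(y',x)=\sum_i\big(y_i'(1-x_i)+(1-y_i')x_i\big)$. So $\Psi^0-\Psi$ is a linear combination of products $A^*(y')B^*(x)$ of scalar functions with $|A^*|\leqslant\mathbf 1_\calB$ and $|B^*|\leqslant1$. The absolute values of the coefficients sum to at most $3$. Conditional expectation and $\Pi$ are contractions, so~\eqref{eq:bounded} and~\eqref{eq:bad} give $|\Lambda(\Psi^0-\Psi)|\leqslant3\Gamma e^{-c_1sN}$.

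Combining these estimates with~\eqref{eq:lower}, we find that
\[
2\delta\leqslant5\Gamma e^{-3c_1sN/4}=5\sqrt{N+2}\;e^{-c_1sN/4}.
\]
This is false for large $N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the Bounds on the Error Probability}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem~\ref{thm:threshold}}
Take $\xi,\delta_1,c_1$ from Proposition~\ref{prop:pseudo}, and $\delta_0$ from Lemma~\ref{lem:lists} for this $\xi$. Let
\[
\delta\triangleq\min\{\delta_0,\delta_1\},\qquad\gamma\triangleq\min\{a\delta,\ c_1\delta/2,\ \delta^2/64\}.
\]
Let $\calP$ be the relaxation of the decoder, and let $\calP'=\calP\cap[0,1]^N$. This is a relaxation of size at most $e^{\gamma N}+2N\leqslant e^{c_1\delta N}$. Its value $v=v_{\calP'}$ satisfies $v\geqslant v_\calP$, and changes by at most $1$ when one bit is flipped.

The function $\bar v(y)\triangleq\E v(y\oplus F)$ has the same Lipschitz property, and $\E\bar v(U)=\E v(U)$. By Lemma~\ref{lem:lists}(b) and Proposition~\ref{prop:pseudo},
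\[
\Pr\{\bar v(U)\leqslant(q-\delta)N\}\geqslant\tfrac14e^{-2\gamma N}>e^{-8\gamma N}.
\]
By~\eqref{eq:mcd}, $\E v(U)\leqslant(q-\delta+2\sqrt\gamma)N\leqslant(q-\frac34\delta)N$. A second application of~\eqref{eq:mcd} gives
\[
\Pr\{v(U)\geqslant(q-\tfrac12\delta)N\}\leqslant e^{-\delta^2N/8}.
\]
Let $k_0=\lceil qN\rceil$. By Lemma~\ref{lem:lists}(a), we have $v(X\oplus Z_{k_0})<(q-\frac12\delta)N$, except with probability at most $e^{\gamma N-\delta^2N/16}\leqslant e^{-\gamma N}$.

Now let $k\geqslant(q-\gamma)N$. Couple $Z_k$ and $Z_{k_0}$ so that one support contains the other. With probability at least $1-e^{-\gamma N}$,
\[
v_\calP(X\oplus Z_k)<(q-\tfrac12\delta)N+|k-k_0|\leqslant k .
\]
In this event the transmitted codeword is not optimal over $\calP$, so the decoder does not output it.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\gamma_1\in(0,q)$ be a constant for which Theorem~\ref{thm:threshold} holds. Choose $\eta\in(0,\gamma_1]$ with $\eta\leqslant h(q)-h(q-\gamma_1)$, and let $\gamma\triangleq\eta/64$. Since $p(t)\sim t^2$ as $t\to0$, there is $t_0\in(0,q)$ such that $p_0\triangleq p(t_0)$ satisfies
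\[
h(t_0)+\max\{\KL(0\|p_0),\KL(t_0\|p_0)\}\leqslant\gamma .
\]
Assume, towards a contradiction, that $\Pe(p)<e^{-N(\Er(p)-\gamma)}$ for all $p\in[p_0,p(q)]$.

We claim that $\varphi_k\leqslant e^{\eta N/8}\mu_k$ for all $1\leqslant k\leqslant N/2$. Let $t=k/N$. We have
\[
\mu_k\geqslant\frac{e^{N(h(t)-h(q)-\gamma)}}{N+1},\qquad
\varphi_k\leqslant(N+1)\,e^{N\KL(t\|p)}\,\Pe(p)\quad\text{for every }p .
\]
If $t\geqslant q$, the claim follows from $\varphi_k\leqslant1$. If $t_0\leqslant t<q$, take $p=p(t)$. Then~\eqref{eq:Er} gives $\varphi_k\leqslant(N+1)^2e^{2\gamma N}\mu_k$. If $t<t_0$, take $p=p_0$. Then $\Er(p_0)\geqslant h(q)-h(t_0)$, and $\KL(t\|p_0)\leqslant\gamma-h(t_0)$ by convexity. Hence $\varphi_k\leqslant(N+1)^2e^{3\gamma N}\mu_k$. This proves the claim for large $N$.

By Lemma~\ref{lem:spectrum}, the code is $\gamma_1$-binomial. By Theorem~\ref{thm:threshold}, $\varphi_k\geqslant\frac12$ for $k=\lceil(q-\gamma_1)N\rceil$. On the other hand, for this $k$ the claim gives
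\[
\varphi_k\leqslant\exp\Big(N\big(\eta/8+\gamma+h(q-\gamma_1)-h(q)+o(1)\big)\Big)\leqslant e^{-\eta N/2},
\]
a contradiction.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Discussion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Convex decoders achieve capacity with polynomial size. We have shown that they need exponential size to achieve the random-coding bound, for every binary code. The obstacle is that the random-coding bound forces a binomial distance distribution, while a small relaxation can approach capacity only for codes that are far from having one.

\subsection{Scope of the Bounds}
The lower bounds do not rely on any complexity assumption. They apply to every relaxation that is fixed before the word is received, including those built from redundant checks, trellis states, hidden variables, and lift-and-project hierarchies. They do not apply to decoders that choose their constraints from an exponentially large pool after seeing the received word. They also do not apply to decoders whose output need not be optimal over a relaxation, such as belief propagation.

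The proof of Theorem~\ref{thm:threshold} shows more than the failure of a certificate. For most received words near the Shannon limit, the relaxation contains a point that is closer than the transmitted codeword by a constant fraction of $N$.

\subsection{Open Problems}
Theorem~\ref{thm:main} does not prescribe the crossover probability at which the bound is missed. We expect that, for every fixed $p\in[p(q),q)$, the best exponent of convex decoders of subexponential size is smaller than $\Er(p)$, but we have not proved this. The difficulty is that optimality on a single channel does not obviously control the distance distribution.

The constant $\gamma$ is extremely small, because the series in the proof of Lemma~\ref{lem:sos} diverges slowly. It would be interesting to determine the best convex exponent, and in particular whether it exceeds the exponents of multilevel concatenation. Finally, we do not know how the size of a general convex decoder must grow as the gap to capacity tends to zero, when only a vanishing error probability is required.

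\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factorizing the Slack -- Proof of Lemma~\ref{lem:factor}}\label{app:factor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mathcal Q=\{u\mid L(u)\succeq0\}$, and let $u_0$ lie in its relative interior. The kernel of $L(u_0)$ is contained in the kernel of $L(u)$ for every $u\in\mathcal Q$, and hence for every $u$ in the affine hull of $\mathcal Q$. Restrict $u$ to this affine hull, and restrict the matrices to the range of $L(u_0)$. This does not change $\mathcal Q$, and now $L(u_0)\succ0$.

By strong duality, for every $y$ there are $V_y\succeq0$ and $c_y\geqslant0$ such that $a_y(\pi(u))=\Tr(V_yL(u))+c_y$ for all $u$. For $x\in\calC$, choose $u_x\in\mathcal Q$ with $\pi(u_x)=x$. The block-diagonal matrices $A(y)=V_y\oplus c_y$ and $B(x)=L(u_x)\oplus1$ are PSD, have order at most $r+1$, and satisfy $a_y(x)=\Tr(A(y)B(x))$.

To normalize them, compress all matrices to the span of the ranges of the $B(x)$. Choose a probability distribution $\nu$ on $\calC$ that maximizes the determinant of $M=\sum_x\nu(x)B(x)$. Moving $\nu$ towards a point mass cannot increase $\ln\det M$, so $\Tr(M^{-1}B(x))\leqslant r+1$ for every $x$. Replace $B(x)$ by $M^{-1/2}B(x)M^{-1/2}$, and $A(y)$ by $M^{1/2}A(y)M^{1/2}$. Now $\Tr B(x)\leqslant r+1$ and $\Tr A(y)=\sum_x\nu(x)a_y(x)\leqslant1$. Pad the matrices with zeros if necessary.\qed

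%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The One-Bit Inequality -- Proof of Lemma~\ref{lem:onebit}}\label{app:onebit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use two standard facts about PSD matrices~\cite{Bha97}: the map $M\mapsto M^\tau$ is operator monotone, and the map $M\mapsto\Tr M^{1+\tau}$ is convex. By restricting to the range of $\bar A$, we may assume that $\bar A\succ0$. Let $A_t=\bar A+t\Delta$ and $\Theta(t)=\Tr A_t^{1+\tau}$ for $|t|\leqslant1$. Since $-\bar A\preceq\Delta\preceq\bar A$, we have $\frac12\bar A\preceq A_t\preceq\frac32\bar A$ for $|t|\leqslant\frac12$. Let $\Theta^*\triangleq\max_{|t|\leqslant1/2}\Theta''(t)$. We prove that
\begin{equation}\label{eq:two}
\Tr\,(H_0^2+\lambda H_1^2)^{1+\tau}-\Theta(0)\ \leqslant\ \frac{\Theta^*}{24}\ \leqslant\ \frac{\Theta(1)+\Theta(-1)}2-\Theta(0).
\end{equation}

\paragraph{The second inequality.}
We have $\Theta'(t)=(1+\tau)\Tr(\Delta A_t^\tau)$. The integral representation of $x^\tau$ gives, for a constant $C_\tau>0$,
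\[
\Theta''(t)=C_\tau\int_0^\infty x^\tau\,\Tr\big(\Delta(A_t+x)^{-1}\Delta(A_t+x)^{-1}\big)\,dx .
\]
If $|t|,|t'|\leqslant\frac12$, then $(A_t+x)^{-1}\preceq3(A_{t'}+x)^{-1}$, and so $\Theta''(t)\leqslant9\Theta''(t')$. Hence
\[
\frac{\Theta(1)+\Theta(-1)}2-\Theta(0)=\frac12\int_{-1}^1(1-|t|)\,\Theta''(t)\,dt\geqslant\frac38\cdot\frac{\Theta^*}9=\frac{\Theta^*}{24}.
\]

\paragraph{The first inequality.}
Square the identity that defines $H_0$ and $H_1$, and average over $z$. This gives $H_0^2+H_1^2=\bar A$. Thus $M\triangleq H_0^2+\lambda H_1^2=\bar A+(\lambda-1)H_1^2$ satisfies $M\preceq\lambda\bar A$.

Let $t_0$ and $t_1$ be the values of $\varepsilon\chi$ at $z=0$ and $z=1$, and let $F_b=A_{t_b}$. With $\varsigma=\sqrt{\pi(1-\pi)}$, we have $t_1-t_0=\varepsilon/\varsigma$ and $H_1=\varsigma\,(F_1^{1/2}-F_0^{1/2})$. By convexity, operator monotonicity, and $M\preceq2\lambda F_0$,
\begin{equation}\label{eq:convex}
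\Tr M^{1+\tau}-\Theta(0)\leqslant(1+\tau)(\lambda-1)\Tr(M^\tau H_1^2)\leqslant2(1+\tau)\lambda^2\,\Tr(F_0^\tau H_1^2).
\end{equation}
For $x,x'>0$ we have
\[
x'^{\,\tau}\big(\sqrt x-\sqrt{x'}\big)^2\leqslant\max\{x,x'\}^{\tau-1}(x-x')^2\leqslant\frac1\tau(x-x')\big(x^\tau-x'^{\,\tau}\big).
\]
Apply this to each eigenvalue $x$ of $F_1$ and each eigenvalue $x'$ of $F_0$. Multiply by the squared inner product of the two corresponding orthonormal eigenvectors, and sum over all pairs. We obtain
\begin{align*}
\Tr(F_0^\tau H_1^2)&\leqslant\frac{\varsigma^2}\tau\Tr\big((F_1-F_0)(F_1^\tau-F_0^\tau)\big)\\
&=\frac{\varsigma^2(t_1-t_0)\big(\Theta'(t_1)-\Theta'(t_0)\big)}{\tau(1+\tau)}\leqslant\frac{\varepsilon^2\,\Theta^*}{\tau(1+\tau)}.
\end{align*}
So the left-hand side of~\eqref{eq:convex} is at most $2\lambda^2\varepsilon^2\Theta^*/\tau\leqslant\Theta^*/24$. This proves~\eqref{eq:two}, and the lemma follows.\qed

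\end{document}
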